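\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.6in,9in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks

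\begin{document}

\title[Universality for sample block correlation matrices]{A Necessary and Sufficient Condition for the Universality of Spectral Statistics of Sample Block Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sample block correlation matrix is used to test whether $k$ random vectors are independent. Bao, Hu, Xu and Zhang proved a CLT for its linear spectral statistics when every vector is a linear image of independent variables with $4+\delta$ moments. We remove both the linear structure and the moment assumption. Let $N$ be the sample size and let $d_t$ be the expected sum of squared deviations of the leverage scores of the $t$-th vector. Assuming $\sum_td_t=o(N)$, we show that the CLT holds for all test functions if and only if $\sum_{s\ne t}d_sd_t=o(N)$. The block sizes may range from $1$ to order $N$, and the test functions belong to a Gevrey class larger than the analytic class. For independent components the criterion becomes an explicit condition on truncated fourth moments. It reads $x^3\PP(|\xi|>x)\to0$ for identically distributed components, and $\alpha_1+\alpha_2>6$ for two large blocks with tail indices $\alpha_1,\alpha_2\in(2,4)$. The main step is a CLT for sums of deterministic projections conjugated by independent random permutations.
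\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Main problem and matrix model}
Let $\mathbf y_1,\dots,\mathbf y_k$ be random vectors of dimensions $p_1,\dots,p_k$, and put $p=\sum_tp_t$. From $N$ independent copies of $(\mathbf y_1,\dots,\mathbf y_k)$ one wishes to test
\[
\mathbf H_0:\quad \mathbf y_1,\dots,\mathbf y_k\ \text{are independent}.
\]
The number $k$, the dimensions and the distributions may all depend on $N$.

For Gaussian data, the classical statistic is that of Wilks \cite{Wilks}. Its high-dimensional limit was found in \cite{JY}, and a statistic of Schott type was treated in \cite{BHPZ}. Wilks' statistic for non-Gaussian data was studied in \cite{Dor}. Bao, Hu, Xu and Zhang \cite{BHXZ} placed these statistics in one framework and proved a CLT for all analytic spectral statistics of the matrix defined below. They assume that each $\mathbf y_t$ is an invertible affine image of a vector of independent components. These must have bounded moments of every order, or continuous laws and $4+\delta$ bounded moments.

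Heavier tails have been studied when all $p_t=1$. For i.i.d.\ entries with finite variance and regularly varying tails, Li, Pan, Xie and Zhou \cite{LPXZ} showed that the CLT holds exactly when $x^3\PP(|\xi|>x)\to0$. See \cite{HP,LLXZ} for the log-determinant and \cite{CPW,HHS} for Schott's statistic in this case.

The hypothesis $\mathbf H_0$ says nothing about moments, or about the dependence inside a block. We therefore ask for which laws of the $\mathbf y_t$ the CLT of \cite{BHXZ} is true.

\begin{defin}[Sample block correlation matrix]
Let $Y_t$ be the $p_t\times N$ matrix of observations of $\mathbf y_t$, centered in one of two ways.
\begin{itemize}
\item[(U)] Unknown mean: the sample mean is subtracted, and we set $M=N-1$.
\item[(K)] Known mean: the population mean is subtracted, and we set $M=N$.
\end{itemize}
With $V_t=(Y_tY_t')^{-1/2}Y_t$, the sample block correlation matrix is $\cB=(V_sV_t')_{s,t=1}^k$.
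\end{defin}

Let $P_t$ be the orthogonal projection onto the row space of $Y_t$. If $Y_t$ has rank $p_t$, then $P_t=V_t'V_t$, so $\cB$ and $\sum_tP_t$ have the same nonzero eigenvalues. The diagonal entries of $P_t$ are the \emph{leverage scores} of block $t$. Put $y_t=p_t/M$, $\mathbf e=N^{-1/2}(1,\dots,1)'$, and
\[
D_t=\sum_{i}\Big((P_t)_{ii}-\frac{p_t}N\Big)^2,\qquad O_t=\sum_{i\ne j}(P_t)_{ij}^4,\qquad \kappa_t=\mathbf e'P_t\mathbf e .
\]
Our criterion is expressed through
\[
d_t=\E D_t,\qquad d=\sum_td_t,\qquad \Lambda=\frac1N\sum_{s\ne t}d_sd_t .
\]

\subsection{Free additive convolution}
Let $\mu_\boxplus$ be the free additive convolution of the measures $y_t\delta_1+(1-y_t)\delta_0$. Write $m(z)=\int(x-z)^{-1}\dd\mu_\boxplus$ and $F=-1/m$. The subordination functions \cite{BB} are analytic maps $\omega_t$ of $\mathbb C^+$ with $\Im\omega_t\ge\Im z$ and $\omega_t(\mathrm i\eta)/\mathrm i\eta\to1$ as $\eta\to\infty$. They satisfy
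\begin{equation}\label{sub}
m=\frac{y_t}{1-\omega_t}-\frac{1-y_t}{\omega_t},\qquad F-\omega_t=\frac{y_t\omega_t}{1-y_t-\omega_t},\qquad F-z=\sum_t(F-\omega_t).
\end{equation}
We extend them to $\mathbb C^-$ by reflection. The mean and covariance kernels of \cite{BHXZ} are
\begin{align*}
E(z)&=\frac12\Big[\sum_t\frac{\omega_t''}{\omega_t'}+(k-1)\Big(\frac{2m'}m-\frac{m''}{m'}\Big)\Big],\\
\mathcal K(z_1,z_2)&=\sum_t\frac{\omega_t'(z_1)\omega_t'(z_2)}{(\omega_t(z_1)-\omega_t(z_2))^2}-\frac1{(z_1-z_2)^2}-\frac{(k-1)m'(z_1)m'(z_2)}{(m(z_1)-m(z_2))^2}.
\end{align*}
We study the centered linear spectral statistic
\[
\mathcal L_N(f)=\Tr f(\cB)-\int f\dd\mu^{\cB},\qquad \mu^{\cB}=M\mu_\boxplus-(M-p)\delta_0 .
\]

\subsection{Main results}

\begin{assumption}[Dimensional parameters]\label{dim}
There are constants $\bar y<\infty$ and $y_*<1$ such that $\sum_ty_t\le\bar y$ and $\max_ty_t\le y_*$.
\end{assumption}

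\begin{assumption}[Population]\label{pop}
$\mathbf H_0$ holds, and with probability tending to one every $Y_t$ has rank $p_t$. In case (K) only, we also assume that, in probability,
\begin{equation}\label{kappa}
\Big|\sum_t(\kappa_t-y_t)\Big|+\sum_t(\kappa_t-y_t)^2\to0 .
\end{equation}
\end{assumption}

In case (U) this says only that $\mathbf H_0$ holds and $\cB$ is defined. We will see that $\mu^\cB$ is supported in
\[
\cI=\Big[\frac{(1-\sqrt{\bar y})_+^2}{(1+\sqrt{y_*})^2},\ \frac{(1+\sqrt{\bar y})^2}{(1-\sqrt{y_*})^2}\Big].
\]
A function is Gevrey of order $\rho$ if $\sup|f^{(n)}|\le R^{n+1}(n!)^\rho$ for some $R$ and all $n$. Let $\mathcal A_\rho$ consist of the functions $f:\mathbb R\to\mathbb R$ that are Gevrey of order $\rho$ near $\cI$. For $\rho>1$ it contains every function analytic near $\cI$, and also smooth cutoffs. By \cite{Dyn}, a compactly supported Gevrey function of order $\rho>1$ has a $C^1$ extension $\tilde f$, supported in any given complex neighborhood of its support, with
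\begin{equation}\label{dyn}
|\bar\partial\tilde f(z)|\le R\exp\big(-c|\Im z|^{-1/(\rho-1)}\big)
\end{equation}
for some $R,c>0$. For $f\in\mathcal A_\rho$, multiply $f$ by a cutoff equal to one near $\cI$, take such an extension, and set
\begin{equation}\label{af}
a_f=\frac1\pi\int\bar\partial\tilde f\,E\dd^2z,\qquad
\sigma_f^2=\frac2{\pi^2}\iint\bar\partial\tilde f(z_1)\,\bar\partial\tilde f(z_2)\,\mathcal K(z_1,z_2)\dd^2z_1\dd^2z_2 .
\end{equation}
These numbers do not depend on the choices made. For $f$ analytic near $\cI$ they equal the contour integrals around $\cI$ of \cite[Theorem 1.11]{BHXZ}:
\begin{equation}\label{contour}
a_f=-\frac1{2\pi\mathrm i}\oint fE\dd z,\qquad \sigma_f^2=-\frac1{2\pi^2}\oint\!\!\oint f(z_1)f(z_2)\mathcal K(z_1,z_2)\dd z_1\dd z_2 .
\end{equation}
Both facts are checked in Section \ref{s.final}. We say that \emph{the CLT holds for $f$} if the L\'evy distance between the law of $\mathcal L_N(f)$ and $\mathcal N(a_f,\sigma_f^2)$ tends to zero. When $\sigma_f$ is bounded below, this means $(\mathcal L_N(f)-a_f)/\sigma_f\Rightarrow\mathcal N(0,1)$. From now on $\rho>1$ is an absolute constant, fixed in Section \ref{s.final}.

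\begin{thm}\label{main}
Under Assumptions \ref{dim} and \ref{pop}, suppose that $d=o(N)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda\to0$;
\item[(ii)] the CLT holds for every $f\in\mathcal A_\rho$;
\item[(iii)] the CLT holds for $f(x)=x^2$.
\end{itemize}
If they hold, then any fixed neighborhood of $\cI$ contains the spectrum of $\cB$ with probability tending to one. In particular, $d=o(\sqrt N)$ is always sufficient.
\end{thm}

The sufficiency holds conditionally on the data. This is the content of the next theorem, which describes the permutation distribution of the statistics.

\begin{thm}\label{perm}
Let Assumption \ref{dim} hold, and let $P_t=V_t'V_t$ be deterministic projections, with $V_tV_t'=I_{p_t}$. Suppose either that $P_t\mathbf e=0$ for all $t$ and $M=N-1$, or that \eqref{kappa} holds and $M=N$. Assume
\begin{equation}\label{Delta}
\Delta\Delta^\circ=o(N),\qquad\text{where}\quad \Delta=1+\sum_{t\ge1}(D_t+O_t),\quad\Delta^\circ=1+\sum_{t\ge2}(D_t+O_t).
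\end{equation}
Form $\cB$ after permuting the columns of $V_1,\dots,V_k$ by independent uniform permutations $\pi_1,\dots,\pi_k$. Then the CLT holds for every $f\in\mathcal A_\rho$, and any fixed neighborhood of $\cI$ contains the spectrum of $\cB$ with probability tending to one.
\end{thm}

For the model of \cite{BHXZ}, the criterion can be computed.

\begin{corollary}[Independent components]\label{ic}
Let Assumption \ref{dim} hold. Let $\xi_1,\dots,\xi_p$ be independent with mean $0$ and variance $1$, and let the $\xi_a^2$ be uniformly integrable over $a$ and $N$. Suppose that $\mathbf y_t$ is an invertible affine image of the $t$-th block of these variables. Put
\[
\ell_t=\frac1N\sum_{a\text{ in block }t}\E\min(\xi_a^4,N^2).
\]
In both cases (U) and (K), the CLT holds for all $f\in\mathcal A_\rho$ if and only if $\sum_{s\ne t}\ell_s\ell_t=o(N)$.
\end{corollary}

\begin{remark}
Since $\E\min(\xi^4,N^2)=\int_0^{\sqrt N}4x^3\PP(|\xi|>x)\dd x$, Corollary \ref{ic} gives the following.
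\begin{itemize}
\item[(a)] The condition $\sup_{a,N}x^3\PP(|\xi_a|>x)\to0$ is sufficient. If the $\xi_a$ have one fixed law and $\sum_{s\ne t}y_sy_t$ is bounded below, it is also necessary.
\item[(b)] Let $k=2$, $p_1,p_2\asymp N$, and $\PP(|\xi_a|>x)\asymp x^{-\alpha_t}$ in block $t$, with $2<\alpha_t<4$. Then the criterion is $\alpha_1+\alpha_2>6$.
\item[(c)] If all blocks but one have bounded fourth moments, the remaining block needs only uniformly integrable second moments.
\end{itemize}
Thus the CLTs of \cite[Theorems 1.11, 1.18, 1.20]{BHXZ} and the criterion of \cite{LPXZ} are special cases.
\end{remark}

\begin{remark}
The hypothesis $d=o(N)$ says that the leverage scores are asymptotically constant, a condition familiar in regression with many regressors \cite{AY}. It cannot be dropped from the equivalence. If $k=2$ and $\mathbf y_2$ is Gaussian with $p_2\asymp N$, then $d_2\asymp1$ and the law of the spectrum does not depend on $\mathbf y_1$. So (ii) holds and (i) fails whenever $d_1\asymp N$. We also note two limitations. Our method does not reach all smooth test functions. When $\sigma_f\to0$, we obtain only $\mathcal L_N(f)-a_f\to0$ in probability.
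\end{remark}

\subsection{Proof Strategy}
The cumulant expansions of \cite{BHXZ} need independent entries. Under $\mathbf H_0$ we have only the freedom to permute the samples of each block separately. To first order, randomly permuted matrices are free over the diagonal \cite{ACDGM}, which suggests that leverage scores are the relevant quantities.

We reveal the permutations one sample at a time. An unrevealed sample is replaced by a block diagonal matrix built from the subordination functions. This writes $\log|\det(\cB-z)|$ as a sum of terms $\log|\det(I+T_0\cE)|$, in which the deterministic $k\times k$ matrix $T_0$ has zero diagonal. The choice is that of the coherent potential approximation \cite{Sov}, and the martingale decomposition is in the tradition of \cite{Gir,BS}. Because of the zero diagonal, leverage fluctuations enter only as products over two different blocks. This is the source of $\Lambda$. We also use that the determinant is affine in each row and column of $\cE$. A related fact underlies the identity of \cite{MSS} between expected characteristic polynomials for permutations and for rotations of $\mathbf e^\perp$.

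Three further points need work. The estimates must stay uniform when few samples remain, and we obtain this from the exchangeability of the revealed samples. One block may be much worse than the others, so it is tracked separately. Finally, Theorem \ref{main} has no hypothesis on $O_t$. We show that for i.i.d.\ samples the leverage scores control the off-diagonal entries.

\subsection{Notations and Conventions}
We write $C_0$ and $c$ for positive constants that do not depend on $N$ or $z$. For nonreal $z$ put $\theta=2+|z|+|\Im z|^{-1}$. The letter $C$ denotes a quantity $C_0\theta^{\mathfrak a}$, and $C_*$ denotes a quantity $\exp(C_0\theta^{\mathfrak a})$. Here $\mathfrak a$ is an absolute constant that may change from line to line. Note that $e^C$ is of the form $C_*$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. A prime on a matrix is the transpose. We write $X=\diag X+\off X$ for the diagonal and off-diagonal parts. We identify vectors in $\mathbb C^k$ with diagonal matrices when convenient.

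\subsection{Organization}
Section \ref{s.pre} sets up the interpolation. Section \ref{s.first} contains the first order estimates, and Section \ref{s.clt} proves Theorem \ref{perm}. The lemmas postponed in Section \ref{s.pre} are proved in Appendix \ref{a.lem}. Appendix \ref{a.nec} completes Theorem \ref{main}, and Appendix \ref{a.ic} proves Corollary \ref{ic}.

\section{Preliminaries}\label{s.pre}

\subsection{Reduction to permutations}

\begin{lemma}\label{lev}
For i.i.d.\ samples, Assumption \ref{dim} implies $\E O_t+\Var D_t\le C_0(d_t+y_t^2)$ for large $N$.
\end{lemma}

Suppose $d=o(N)$ and $\Lambda\to0$, and number the blocks so that $d_1$ is largest. Then $d(d-d_1)\le N\Lambda$, so Lemma \ref{lev} and Markov's inequality give \eqref{Delta} in probability. Under $\mathbf H_0$, permuting the samples of each block independently does not change the law of $\cB$. Conditioning on the data and passing to almost surely convergent subsequences, we see that Theorem \ref{perm} gives (i)$\Rightarrow$(ii) and the claim on the spectrum in Theorem \ref{main}.

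Until the end of Section \ref{s.clt} we work in the setting of Theorem \ref{perm}, with $N$ large. Note that $\Delta^\circ\le\sqrt N$ and $\sum_t\kappa_t\le C_0$.

\subsection{Norms and deterministic quantities}
Let $\one\in\mathbb R^k$ be the vector of ones, $\Pi=I_k-e_1e_1'$, and let $\sJ=(I_k,\ \one-e_1)$, a $k\times(k+1)$ matrix. For $k\times k$ matrices define two Hilbert norms,
\[
|X|=\|\sJ'X\sJ\|_F,\qquad \|X\|_*^2=|\diag X|^2+|\off X|^2\asymp|X|^2+|\Tr X|^2 .
\]
For diagonal $X$ we have $|X|^2\asymp\|X\|_F^2+|\Tr X|^2\le2\|X\|_1^2$. Call $T$ \emph{admissible} if $T=\sJ\tilde T\sJ'$ with $\|\tilde T\|\le C$. Diagonal matrices of norm at most $C$ are admissible. For admissible $T_1,T_2$,
\[
\|XT_1Y\|_*+|\Tr T_1XT_2Y|\le C|X||Y| .
\]
For a matrix in the position of $T_1$, the notation $O(\epsilon)$ means $\epsilon$ times an admissible matrix. We set $X^\circ=X-X_{11}e_1e_1'$.

Let $z\in\mathbb C^+$; the lower half plane is obtained by conjugation. Define
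\[
c_t=\frac z{\omega_t},\qquad \Gamma=\diag(c_t),\qquad K=\one\one'-\Gamma,\qquad \sY=\diag\Big(\frac{y_t}{c_t-z}\Big),\qquad (T_0)_{st}=\frac{zF}{\omega_s\omega_t}1_{s\ne t}.
\]

\begin{lemma}\label{det}
We have $\Im c_t\le0$. The matrices $K$ and $T_0$ are admissible, $|\Tr T_0X|\le C|\off X|$, and $(I+K\sY)T_0=K$. Moreover $C_*^{-1}\le|\det(I+K\sY)|\le C_*$, and
\begin{equation}\label{logpot}
\sum_tp_t\log|c_t-z|+M\log|\det(I+K\sY)|=\int\log|x-z|\dd\mu^\cB(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $g_t=(F-\omega_t)/z$. By \eqref{sub},
\[
g_t=\frac{y_t}{(1-y_t)c_t-z},\qquad \frac1{c_t}=1+\sum_{s\ne t}g_s,\qquad \frac Fz=1+\sum_sg_s .
\]
If all $\Im g_t\ge0$, then all $\Im c_t\le0$, and hence all $\Im g_t>0$. So the set where all $\Im g_t>0$ is open and closed in $\mathbb C^+$. It contains $\mathrm i\eta$ for large $\eta$, and therefore equals $\mathbb C^+$.

Also by \eqref{sub}, $|F-\omega_t|\le Cy_t$ and $|F|^{\pm1},|\omega_t|^{\pm1}\le C$. Thus $\tau=(F/\omega_t)_t$ satisfies $\|\tau-\one\|_1\le C$. Since $T_0=(z/F)\off(\tau\tau')$, admissibility and the trace bound follow.

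Next, $1-c_t\sY_{tt}=1/\tau_t$ and $\sY_{tt}\tau_t=g_t$. The Sherman--Morrison formula gives
\[
(I+K\sY)^{-1}K=\frac zF\tau\tau'-\diag(c_t\tau_t)=T_0,\qquad \det(I+K\sY)=\frac Fz\prod_t\frac{\omega_t}F .
\]
The bounds on the determinant follow. The left side of \eqref{logpot} is the real part of
\[
(p-M)\log z+M\Big[\sum_t\big(y_t\log(1-\omega_t)+(1-y_t)\log\omega_t\big)-(k-1)\log F\Big].
\]
By \eqref{sub} its derivative is $(p-M)/z-Mm$. Both sides of \eqref{logpot} are $p\log|z|+o(1)$ as $z\to\mathrm i\infty$, so they agree.
\end{proof}

Let $\Phi(X)=\det(I+T_0X)$. From $|\det(I+A)|\le\exp(\Re\Tr A+\|A\|_F^2/2)$ we get $|\Phi(X)|\le\exp(C+C\|X\|_*^2)$. By Cauchy's estimates, the derivatives of $\Phi$ of order at most three are bounded by $C_*$ on $\{\|X\|_*\le C\}$. The function $\Phi$ is affine in each row and in each column of $X$. It equals $1$ at every multiple of $e_te_t'$.

\subsection{The interpolation}
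Let $W_j$ be the $p\times k$ matrix whose $t$-th column is the $\pi_t(j)$-th column of $V_t$, placed in the $t$-th block of coordinates. Then $\sum_jW_jW_j'=I$ and $\cB=\sum_jW_j\one\one'W_j'$. Define
\[
G_S=\Big(\sum_{j\in S}W_j\one\one'W_j'+\sum_{j\notin S}W_j\Gamma W_j'-z\Big)^{-1},\qquad G_n=G_{\{1,\dots,n\}} .
\]
Thus $G_0=\bigoplus_t(c_t-z)^{-1}I_{p_t}$ and $G_N=(\cB-z)^{-1}$.

Let $\E_n$ be the conditional expectation given $\mathcal F_n=\sigma(\pi_t(j):j\le n,\ t\le k)$. We always write $\nu=N-n$. Given $\mathcal F_n$, the columns of $W_j$, $j>n$, are independent. To center them we use Helmert's transformation:
\[
\bar W=\frac1\nu\sum_{j>n}W_j,\qquad U_n=\sqrt\nu\,\bar W,\qquad \hat W_n=\sqrt{\frac\nu{\nu-1}}\,(W_{n+1}-\bar W),\qquad \hat G_n=(G_n^{-1}+U_nKU_n')^{-1}.
\]
The pair $(U_n,\hat W_n)$ is an orthogonal transform of $(W_{n+1},U_{n+1})$. Hence
\[
G_{n+1}^{-1}=G_n^{-1}+W_{n+1}KW_{n+1}',\qquad \hat G_{n+1}^{-1}=\hat G_n^{-1}+\hat W_nK\hat W_n' .
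\]
For diagonal $\phi$ put
\[
\Sigma_\phi=\sum_{j>n}W_j\phi W_j'-U_n\phi U_n'=(\nu-1)\E_n\hat W_n\phi\hat W_n'.
\]
Then $\hat G_n^{-1}$ is a real symmetric matrix plus $\Sigma_\Gamma-z$. Since $\Im c_t\le0$, all $G_S$ and $\hat G_n$ are complex symmetric with norm at most $1/\Im z$.

\begin{lemma}\label{good}
Let $\Xi$ be the largest of the numbers $\|W_j\|_F^2$ and $\|U_n\|_F^2$. Then $\PP(\Xi>C_0+x)\le2N(C_0N^{-1/2})^x$ for $x\ge1$.
\end{lemma}

\noindent\emph{Convention.} We need asymptotics for fixed $z$, and one bound, Proposition \ref{logdet}(a), that is uniform in $z$. That bound is trivial when $\log N\le\theta^{\mathfrak a}$. Taking this $\mathfrak a$ large, we may assume that every $C$ below is at most $C_0\sqrt{\log N}$. All random variables that occur are bounded by $N^{C_0}e^{C(1+\Xi)}$; for determinants, use $|\det(I+A)|\le e^{\|A\|_1}$. By Lemma \ref{good}, for a large constant $L$ the event $\{\Xi>L\}$ contributes $O(N^{-20})$ to their $L^4$ norms. The same holds after taking conditional expectations. We omit these errors and argue as if $\Xi\le L$.

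\medskip
Suppose that two of our resolvents satisfy $G_+^{-1}=G^{-1}+WKW'$, where $W$ is $W_j$, $U_n$ or $\hat W_n$. Put $\cE=W'GW-\sY$. The resolvent identity gives
\begin{equation}\label{wood}
G_+=G-GWTW'G,\qquad G=G_++G_+WT_+W'G_+ ,
\end{equation}
where $T=K-KW'G_+WK$ and $T_+=K+KW'GWK$ are admissible. Also $(I+KW'GW)T=K$ and $I+KW'GW=(I+K\sY)(I+T_0\cE)$. Therefore
\begin{equation}\label{step}
T=T_0-T_0\cE T,\qquad \det(G_+^{-1}G)=\det(I+K\sY)\,\Phi(\cE),\qquad C_*^{-1}\le|\Phi(\cE)|\le C_* .
\end{equation}
The last bounds hold because $G_+^{-1}G-I$ and $G^{-1}G_+-I$ have trace norm at most $C$. Put $T^{(1)}=T_0-\cE_{11}T_0e_1e_1'T_0$. Since $(T_0)_{11}=0$, we have $T=T^{(1)}-T^{(1)}\cE^\circ T$. With $\epsilon=\|\cE\|_*$ and $\epsilon^\circ=\|\cE^\circ\|_*$, this yields
\begin{equation}\label{Texp}
T=T_0+O(\epsilon)=T^{(1)}+O(\epsilon^\circ)=T_0-T_0\cE T_0+O(\epsilon\epsilon^\circ).
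\end{equation}

\subsection{Conditional moments}

\begin{lemma}\label{cond}
Let $A$ and $U$ be $\mathcal F_n$-measurable, $\|A\|\le C$, $\|U\|_F\le C$, and let the $t$-th column of $U$ lie in the $t$-th block. For $j>n$,
\begin{gather}
\E_n\|U'AW_j\|_*^2+\E_n|\off(W_j'AW_j)|^2+|\E_n\off(W_j'AW_j)|\le C/\nu,\label{c1}\\
\E_n|\off(\hat W_n'A\hat W_n)|^2\le C\min(\nu^{-1},\|A\|_F^2\nu^{-2}).\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\E_nW_jW_j'\le I/\nu$ and $\|\bar W\|_F^2\le C/\nu$. By independence of the columns, $\E_nW_j\sJ\sJ'W_j'\le(C/\nu)I$. This bounds the first term in \eqref{c1}, because $\Tr U'AW_j=b'W_j\one$ for an $\mathcal F_n$-measurable vector $b$ of norm at most $C$. The off-diagonal entries of $\hat W_n'A\hat W_n$ are centered, and entries belonging to different unordered pairs are uncorrelated. Summing their variances gives \eqref{c2}. Replacing $\hat W_n$ by $W_j$ costs $C\nu^{-1/2}$ in norm. Finally, $\E_n\off(W_j'AW_j)=\off(\bar W'A\bar W)$.
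\end{proof}

Let $W$ be $W_{n+1}$ or $\hat W_n$. Call $R$ \emph{almost diagonal} if $R=\psi+\tilde R$ with the following properties. The matrix $\psi$ is diagonal, and $\psi_{tt}$ depends only on $\mathcal F_n$ and the $t$-th column of $W$. Further, $\|\psi\|_1+\|\tilde R\|_*\le C$ and $\E_n\|\tilde R\|_*^2\le C/\nu$. By Lemma \ref{cond}, $W'AW$ is almost diagonal. The class is closed under $R_1+R_2$ and $R_1\phi R_2$, for $\mathcal F_n$-measurable diagonal $\phi$ with $\|\phi\|\le C$.

At time $n$, for indices $x,j>n$, write
\begin{gather*}
q_{xj}=W_x'G_nW_j,\qquad r_{xj}=|q_{xj}|^2,\qquad r^\circ_{xj}=|\Pi q_{xj}|^2,\\
\cE_j=q_{jj}-\sY,\qquad \delta_j=\diag\cE_j,\qquad\gamma_j=\off\cE_j,\qquad \epsilon_j=\|\cE_j\|_*,\qquad\epsilon_j^\circ=\|\cE_j^\circ\|_* .
\end{gather*}
For $x\ne j$ set
\[
\cV_n=\E\|\cE_x\|_*^2+N\E r_{xj}^2+\frac1N,\qquad \cV_n^\circ=\E\|\Pi\cE_x\Pi\|_*^2+N\E(r^\circ_{xj})^2+\frac1N .
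\]
Let $\bar\delta_n=\E_n\delta_x=\nu^{-1}\sum_{x>n}\delta_x$, and let $b_n$ be its first diagonal entry. With $j=n+1$, \eqref{wood} gives
\begin{equation}\label{bardelta}
(\nu-1)(\bar\delta_{n+1}-\bar\delta_n)=\bar\delta_n-\delta_j-\sum_{x>j}\diag(q_{xj}Tq_{jx}).
\end{equation}
The last sum has trace norm at most $C\mathsf s$, where $\mathsf s=\sum_{x>j}\|q_{xj}\sJ\|_F^2\le C$. In particular,
\begin{equation}\label{lip}
|\bar\delta_{n+1}-\bar\delta_n|\le C/\nu .
\end{equation}
For a set $A$ of indices larger than $n$, let $\bar W^A$ be the average of the $W_l$ with $l>n$ and $l\notin A$. Put $\zeta_x^A=|W_x'G_n\bar W^A|^2$.

The next lemma says that each factor $r$ costs $1/N$. Lemma \ref{cond} alone would give $1/\nu$.

\begin{lemma}\label{tree}
Let $\nu\ge4$ and let $x,x',j>n$ be distinct. Put $\mathsf t_0=1$, $\mathsf t_1=r_{xj}$ and $\mathsf t_2=r_{x'x}r_{xj}$. For $a=0,1,2$,
\begin{gather}
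\E\mathsf t_a\le CN^{-a},\qquad \E\zeta_x^{\{x\}}\le\frac C{N\nu},\qquad \E r_{xx'}\zeta_{x'}^{\{x,x'\}}\le\frac C{N^2\nu},\label{t1}\\
\E\mathsf t_a(\epsilon_j^\circ)^2\le CN^{-a}\cV_n^\circ,\qquad \E(r^\circ_{xx'})^2(r_{xj}+r_{x'j})\le CN^{-2}\cV_n^\circ,\label{t2}\\
\E\mathsf t_a|b_n|^2\le CN^{-a}(\E|b_n|^2+\nu^{-2}),\qquad \E\mathsf t_1|\bar\delta_n|\le CN^{-1}(\E|\bar\delta_n|+\nu^{-1}).\label{t3}
\end{gather}
The bounds \eqref{t2} also hold with every $\circ$ removed. The bound $\E r_{xj}\le C/N$ holds for all $\nu\ge2$.
\end{lemma}

\section{First order estimates}\label{s.first}

Put $\nu_0=\lfloor N^{1/8}\rfloor$, $n_0=N-\nu_0$, and $\varrho=\Delta\Delta^\circ/N+N^{-1/8}$, so that $\varrho\to0$. Call $X$ \emph{negligible} if $\E|X|^{1/4}\le C_*o(1)$, where $o(1)$ does not depend on $z$. Let $v_n=\E_n|\delta_N|^2$ and $v_n^\circ=\E_n|\Pi\delta_N|^2$.

\begin{prop}\label{apriori}
For $n\le n_0$ and $\lambda>0$,
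\[
\cV_n^\circ\le C_*\frac{\Delta^\circ}N,\qquad \PP\Big(\max_{n\le n_0}v_n^\circ>\lambda\Big)\le C_*\frac{\Delta^\circ}{N\lambda}.
\]
The same bounds hold with every $\circ$ removed.
\end{prop}

\begin{proof}
Let $j=n+1$ and $A=\{x,x'\}\subset\{N-1,N\}$, where $x=x'$ is allowed. From time $n$ to time $n+1$, $q_{xx'}$ changes by $-q_{xj}Tq_{jx'}$. Let $\E_A$ condition on $\mathcal F_n$ and on all $\pi_t(x),\pi_t(x')$.

Under $\E_A$ the columns of $W_j$ are independent. Since $T_0$ has zero diagonal, $\E_AW_jT_0W_j'=\bar W^AT_0(\bar W^A)'$, and $W_jT_0e_t$ is independent of $(\delta_j)_{tt}$. Also $|\E_A\delta_j-\bar\delta_n|\le C/\nu$. Using $T=T^{(1)}+O(\epsilon_j^\circ)$, we get
\begin{equation}\label{drift}
\|\E_Aq_{xj}Tq_{jx'}\|_*\le C(\zeta_x^A\zeta_{x'}^A)^{1/2}+C\E_A\big[(r_{xj}r_{jx'})^{1/2}\beta\big],\qquad\beta=\epsilon_j^\circ+|b_n|+\nu^{-1}.
\end{equation}
By Jensen's inequality, $\zeta_x^A\le\E_Ar_{xj}$. Write $B_n=\E|b_n|^2$ and $\mathcal W_n=\cV_n^\circ+B_n+\nu^{-1}$.

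First take $x=x'$ and $X=\|\Pi\cE_x\Pi\|_*$. The $\E_n$-mean of the increment of $X^2$ is at most
\[
\alpha_n=C\E_n\big[X(\zeta_x^A+r_{xj}\beta)+(r_{xj}^\circ)^2\big].
\]
By Cauchy--Schwarz and Lemma \ref{tree},
\[
\E\alpha_n\le C(\E X^2r_{xj})^{1/2}(\E\zeta_x^A+\E r_{xj}\beta^2)^{1/2}+\frac CN\cV_n^\circ\le\frac CN(\cV_n^\circ\mathcal W_n)^{1/2}.
\]

Next take $x\ne x'$. In a Hilbert space, $|a+h|^4\le|a|^4+4|a|^2\Re\langle a,h\rangle+C_0(|a|^2|h|^2+|h|^4)$. Apply this with $a=\Pi q_{xx'}$ and its increment $h$, for which $|h|^2\le Cr^\circ_{xj}r_{jx'}$. The last two terms are at most $C((r^\circ_{xx'})^2+(r^\circ_{xj})^2)r_{jx'}$, whose mean is at most $CN^{-2}\cV_n^\circ$. By \eqref{drift}, the mean of the linear term is at most
\[
C\big(\E(r^\circ_{xx'})^2r_{xj}\big)^{1/2}\big(\E r_{xx'}\zeta_{x'}^A+\E r_{xx'}r_{x'j}\beta^2\big)^{1/2}\le CN^{-2}(\cV_n^\circ\mathcal W_n)^{1/2}.
\]
Together these bounds give $\cV_{n+1}^\circ-\cV_n^\circ\le CN^{-1}(\cV_n^\circ\mathcal W_n)^{1/2}$.

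Finally, $\E_n(b_{n+1}-b_n)=-\E_n(q_{xj}Tq_{jx})_{11}$. By \eqref{drift}, \eqref{lip} and \eqref{t3},
\[
B_{n+1}-B_n\le\frac CN(B_n+\nu^{-2})^{1/2}\mathcal W_n^{1/2}+\frac C{\nu^2}\le\frac CN(\cV_n^\circ+B_n)+\frac C{\nu^2}.
\]
Let $\mathcal U_n=\cV_n^\circ+(\nu/N)^{3/2}B_n$. As $\mathcal U_n\ge1/N$, we have $\mathcal W_n\le2(N/\nu)^{3/2}\mathcal U_n$. Hence
\[
\mathcal U_{n+1}\le(1+CN^{-1/4}\nu^{-3/4})\,\mathcal U_n,\qquad\text{so}\qquad \mathcal U_n\le C_*\mathcal U_0 .
\]

At time $0$, $q_{xx'}$ is diagonal with independent entries $(P_t)_{\pi_t(x)\pi_t(x')}/(c_t-z)$. For $x=x'$ the numerator has mean $p_t/N$ and variance $D_t/N$. For $x\ne x'$ its mean is $(N\kappa_t-p_t)/(N^2-N)$, its second moment is at most $p_t/(N^2-N)$, and its fourth moment is $O_t/(N^2-N)$. Rosenthal's inequality gives $\mathcal U_0\le C\Delta^\circ/N$. This proves the first claim.

It also follows that $\sum_n\E\alpha_n\le C_*\Delta^\circ/N$. Stopping the process $\E_nX^2\ge v_n^\circ$ when it first exceeds $\lambda$ proves the second claim. For the bounds without $\circ$, repeat the proof with $I$ in place of $\Pi$, with $T=T_0+O(\epsilon_j)$ and $\beta=\epsilon_j$, and without $B_n$.
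\end{proof}

The conditional means $\bar\delta_n$ require a finer estimate.

\begin{prop}\label{mean}
The sum $\sum_{n<n_0}(|\bar\delta_n|+\nu^{-1})(|\Pi\bar\delta_n|+\nu^{-1})$ is negligible.
\end{prop}

\begin{proof}
Let $\bar\delta_n=\mathsf m_n+\mathsf a_n$ be the Doob decomposition, where $\mathsf m$ is a martingale with $\mathsf m_0=0$. Let $j=n+1$. For $\mathcal F_n$-measurable diagonal $\phi$ with $\|\phi\|\le1$, the matrix
\[
R_\phi=\sum_{x>j}q_{jx}\phi q_{xj}=W_j'G_n\Big(\sum_{x>n}W_x\phi W_x'\Big)G_nW_j-q_{jj}\phi q_{jj}
\]
is almost diagonal.

\emph{The martingale.} In \eqref{bardelta}, replacing $T$ by $T_0$ costs $C\epsilon_j$. Let $X=\sum_{x>j}\diag(q_{xj}T_0q_{jx})$. On the one hand, $\E|X|^2\le C\E\mathsf s\le C\nu/N$. On the other hand, $\Tr\phi X=\Tr T_0R_\phi$ has second moment at most $C/\nu$. Taking $\phi=I$, and then averaging over diagonal sign matrices $\phi$, we get $\E|X|^2\le C/\nu$. Thus $\E|X|^2\le CN^{-1/2}$. By Proposition \ref{apriori},
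\[
\E|\bar\delta_{n+1}-\bar\delta_n|^2\le\frac{C_*\varrho}{\nu^2},\qquad \E|\Pi(\bar\delta_{n+1}-\bar\delta_n)|^2\le\frac{C(\cV_n^\circ+\E\mathsf s)}{\nu^2}\le\frac{C_*}{\sqrt N\nu^2}+\frac C{N\nu}.
\]
Summing over time gives
\begin{equation}\label{mart}
\E|\mathsf m_n|^2\le C_*\varrho/\nu,\qquad \E|\Pi\mathsf m_n|^2\le C_*(N\nu)^{-1/2}.
\end{equation}

\emph{The drift.} We have $\mathsf a_{n+1}-\mathsf a_n=-\E_n\diag(q_{xj}Tq_{jx})$ with $x=N$. Insert
\[
T=T_0-T_0\delta_jT_0-T_0\gamma_jT_0+O(\epsilon_j\epsilon_j^\circ).
\]
By the independence used for \eqref{drift}, the first, second and fourth terms contribute at most
\[
C\E_n\big[\zeta_x^{\{x\}}+r_{xj}(|\bar\delta_n|+\nu^{-1})+r_{xj}\epsilon_j\epsilon_j^\circ\big].
\]

We bound the third contribution in two ways. Its mean norm is at most $C\E r_{xj}\epsilon_j^\circ\le C_*N^{-5/4}$. Its trace norm is also $(\nu-1)^{-1}\sup_\phi|\E_n\Tr T_0\gamma_jT_0R_\phi|$. Write $R_\phi=\psi+\tilde R$. The part $\tilde R$ gives at most $C/\nu$ to this expectation, by \eqref{c1}. The entry $(T_0\gamma_jT_0)_{tt}$ does not involve the $t$-th column of $W_j$. So the part $\psi$ gives $\Tr T_0(\E_n\gamma_j)T_0\E_n\psi$, which is again at most $C/\nu$ in modulus. The third contribution is therefore at most $C\nu^{-2}$.

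Put $\mathsf A_n=|\mathsf a_0|+\sum_{i<n}|\mathsf a_{i+1}-\mathsf a_i|$, and note that $|\mathsf a_0|\le C/N$. Lemma \ref{tree} and \eqref{mart} give
\[
\E\mathsf A_{n+1}\le\Big(1+\frac CN\Big)\E\mathsf A_n+C_*\Big(\frac1{N\nu}+\frac{\sqrt\varrho}{N\sqrt\nu}+\frac{\sqrt{\Delta\Delta^\circ}}{N^2}+\min(N^{-5/4},\nu^{-2})\Big).
\]
Hence $\mathsf A=\mathsf A_{n_0}$ satisfies $\E\mathsf A\le C_*\sqrt{\varrho/N}$. The sum in the proposition is at most
\[
\sum_n(|\mathsf m_n|+\nu^{-1})(|\Pi\mathsf m_n|+\nu^{-1})+2\mathsf A\sum_n(|\mathsf m_n|+\nu^{-1})+N\mathsf A^2 .
\]
By \eqref{mart}, the first sum has mean at most $C_*\sqrt\varrho$, and the second sum has mean at most $C_*\sqrt{\varrho N}$. By Cauchy--Schwarz, all three terms are negligible.
\end{proof}

We now pass to the centered steps. Write $\hat\cE_n=\hat W_n'\hat G_n\hat W_n-\sY=\hat\delta_n+\hat\gamma_n$, split into diagonal and off-diagonal parts. Put $\hat\epsilon_n=\|\hat\cE_n\|_*$.

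\begin{prop}\label{helm}
For $n<n_0$,
\begin{equation}\label{hat}
\E\hat\epsilon_n^2\le C_*\Big(\frac\Delta N+\frac1{\nu^2}\Big),\quad \E|\hat\gamma_n|^2\le C\Big(\frac1N+\frac1{\nu^2}\Big),\quad \sum_{n<n_0}\E|\hat\gamma_n|^2\hat\epsilon_n\le C_*\sqrt\varrho .
\end{equation}
Moreover, $\sum_{n<n_0}|\E_n\hat\delta_n||\Pi\E_n\hat\delta_n|$ and $\sum_{n<n_0}\E_n|\hat\delta_n|^2\,\E_n|\Pi\hat\delta_n|^2$ are negligible.
\end{prop}

\begin{proof}
Let $j=n+1$. By \eqref{c1}, $\E_n\|\hat W_n'\hat G_n\hat W_n-W_j'\hat G_nW_j\|_*^2\le C\nu^{-2}$. By \eqref{wood}, $\|W_j'(\hat G_n-G_n)W_j\|_*\le C\chi$, where $\chi=|W_j'G_nU_n|^2\le C$. We have $\E_n\chi\le C/\nu$ by \eqref{c1}. Also $\chi\le C/\nu+2\nu\zeta_j^{\{j\}}$ and $\nu\zeta_j^{\{j\}}\le C$, so $\E\chi^2\le C(N^{-1}+\nu^{-2})$ by \eqref{t1}. Thus $\varepsilon_n=\E_n\|\hat\cE_n-\cE_j\|_*^2$ satisfies
\[
\varepsilon_n\le C/\nu,\qquad \E\varepsilon_n\le C(N^{-1}+\nu^{-2}),\qquad\text{and also}\qquad |\E_n\hat\delta_n-\bar\delta_n|\le C/\nu .
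\]
This proves the first bound in \eqref{hat}. The first sum is negligible by Proposition \ref{mean}. The second is at most
\[
4\sum_n(v_n+\varepsilon_n)(v_n^\circ+\varepsilon_n)\le4\max_nv_n^\circ\sum_nv_n+8\max_nv_n\sum_n\varepsilon_n+C/\nu_0 ,
\]
which is negligible by Proposition \ref{apriori}.

Let $\tilde\gamma=\off(\hat W_n'G_n\hat W_n)$. Since $\|\hat G_n-G_n\|_F\le C$, \eqref{c2} gives $\E|\hat\gamma_n-\tilde\gamma|^2\le C\nu^{-2}$. We claim that
\begin{equation}\label{dec}
\E|\tilde\gamma|^{2a}\le C_0\E(r^\circ_{xj})^a,\qquad a=1,2 .
\end{equation}
For $A\subset\{1,\dots,k\}$ let $I_A$ be the coordinate projection. Then $\off X$ is the average of $4I_AXI_{A^c}$ over all $A$. Apply the Marcinkiewicz--Zygmund inequality to the columns in $A$, and then to those in $A^c$. This bounds $\E|I_A\tilde\gamma I_{A^c}|^{2a}$ by $C_0\E\|I_A\tilde\gamma I_{A^c}\|_F^{2a}$. Removing the two centerings by Jensen's inequality, we bound it further by $C_0\E\|I_Aq_{jj}I_{A^c}\|_F^{2a}$. Now $I_Aq_{jj}I_{A^c}$ has the same law as $I_Aq_{xj}I_{A^c}$, and one of $A,A^c$ does not contain $1$. This proves \eqref{dec}, and with it the second bound in \eqref{hat}. Finally,
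\[
\E|\hat\gamma_n|^2\hat\epsilon_n\le2(\E|\tilde\gamma|^4\,\E\hat\epsilon_n^2)^{1/2}+\frac C{\nu^2}\le C_*\frac{\sqrt{\Delta^\circ}}N\Big(\sqrt{\frac\Delta N}+\frac1\nu\Big)+\frac C{\nu^2}.
\]
Summation gives the third bound.
\end{proof}

\section{Proof of Theorem \ref{perm}}\label{s.clt}

For nonreal $z_1,z_2$ define
\[
x_t=\frac{y_t(1-y_t)}{(1-y_t-\omega_t(z_1))(1-y_t-\omega_t(z_2))},\qquad \mathsf M=(\one\one'-I)\diag(x_t),\qquad \cH(z_1,z_2)=\sum_{l\ge1}\frac{\Tr\mathsf M^l}l .
\]
When $z_2=\bar z_1$, \eqref{sub} gives $\sum_{s\ne t}x_s\Im\omega_s(z_1)=\Im\omega_t(z_1)-\Im z_1$. For general $z_1,z_2$ put $\iota_t=|\Im\omega_t(z_1)\Im\omega_t(z_2)|^{1/2}$. Cauchy--Schwarz then gives
\begin{equation}\label{contr}
\sum_s|\mathsf M_{ts}|\iota_s\le(1-C^{-1})\iota_t,
\end{equation}
where $C$ depends on both points. Since $|x_t|\le Cy_t$, the series converges, $\cH$ is analytic, and $|\cH|\le C$. By \eqref{sub}, $1+x_t=(F(z_1)-F(z_2))/(\omega_t(z_1)-\omega_t(z_2))$. Therefore
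\[
e^{-\cH}=\det(I-\mathsf M)=\Big(1-\sum_t\frac{x_t}{1+x_t}\Big)\prod_t(1+x_t)=\frac{(z_1-z_2)(F(z_1)-F(z_2))^{k-1}}{\prod_t(\omega_t(z_1)-\omega_t(z_2))}.
\]
Differentiating, we obtain
\begin{equation}\label{kern}
\partial_{z_1}\partial_{z_2}\cH=\mathcal K,\qquad \frac12\frac{\mathrm d}{\mathrm dz}\cH(z,z)=E(z).
\end{equation}
In particular, $E$ and $\mathcal K$ are analytic off the real axis and bounded by $C$. So the integrals \eqref{af} converge and are bounded in $N$.

It suffices to prove the theorem along subsequences on which $\cH$ converges locally uniformly. Let $\cH_\infty$ be the limit. Put $u(z)=\mathcal L_N(\log|\cdot-z|)$.

\begin{prop}\label{logdet}
(a) For all $z\in\mathbb C^+$, $\E|u(z)|^{1/4}\le C_*$.

(b) The finite-dimensional distributions of $u$ converge to those of a Gaussian field with mean $-\frac12\Re\cH_\infty(z,z)$ and covariance $\Re\cH_\infty(z_1,z_2)+\Re\cH_\infty(z_1,\bar z_2)$.
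\end{prop}

\subsection{Expansion of the log-determinant}
We move from $G_0$ to $\hat G_0$, through the $\hat G_n$ to $\hat G_{n_0}$, back to $G_{n_0}$, and through the $G_n$ to $G_N$. If all $P_t\mathbf e=0$, then $U_0=0$ and the first step is absent. In both cases the net number of steps is $M$. By \eqref{step} and \eqref{logpot},
\begin{equation}\label{chain}
u(z)=\log|\Phi(\cE_{\rm in})|+\sum_{n<n_0}\log|\Phi(\hat\cE_n)|-\log|\Phi(\cE_{\rm out})|+\sum_{n_0\le n<N}\log|\Phi(\cE_{n+1})| .
\end{equation}
Here $\cE_{n+1}$ is taken at time $n$, and $\cE_{\rm out}=U_{n_0}'G_{n_0}U_{n_0}-\sY$. The first term occurs only when $M=N$, with $\cE_{\rm in}=\diag((\kappa_t-y_t)/(c_t-z))$. The numbers $(c_t-z)^{-1}$ differ from $(z/F-z)^{-1}$ by at most $Cy_t$. So this term is negligible by \eqref{kappa}.

For the last two terms use $|\log|\Phi(\cE)||\le C_*\|\cE^\circ\|_*$. At the time when $\nu=\lfloor N^{2/3}\rfloor$, Proposition \ref{apriori}, \eqref{t2} and \eqref{c1} give, for $x\ne x'$,
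\[
\E\epsilon_x^\circ\le C_*N^{-1/4},\qquad \E\|q_{xx'}\|_*\le CN^{-1/3}.
\]
Each later step changes these by at most $C\E r_{xj}\le C/N$, so the bounds persist. Since $\cE_{\rm out}=\nu_0^{-1}(\sum_x\cE_x+\sum_{x\ne x'}q_{xx'})$, both terms have mean modulus at most $C_*\nu_0N^{-1/4}$. They are negligible.

For the main sum put
\[
Z_n=\Phi(\hat\delta_n)-1,\qquad X_n=\Tr T_0\hat\gamma_n,\qquad X_n'=\mathrm D\Phi(\hat\delta_n)[\hat\gamma_n]-X_n,\qquad Q_n=\Tr(T_0\hat\gamma_n)^2 .
\]
Then $|X_n'|\le C_*|\hat\gamma_n|\hat\epsilon_n$, and Taylor's formula gives
\[
\Phi(\hat\cE_n)=1+Z_n+X_n+X_n'+\tfrac12X_n^2-\tfrac12Q_n+O(C_*|\hat\gamma_n|^2\hat\epsilon_n).
\]
Using the two-sided bound in \eqref{step}, we deduce
\begin{equation}\label{logexp}
\log|\Phi(\hat\cE_n)|=\Re\big(X_n-\tfrac12Q_n+Z_n+X_n'\big)+O\big(C_*(|Z_n|^2+|Z_n||\hat\gamma_n|+|\hat\gamma_n|^2\hat\epsilon_n)\big).
\end{equation}

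Since $\Phi$ is affine in rows and columns, the coefficient of $(\hat\gamma_n)_{st}$ in $\mathrm D\Phi(\hat\delta_n)$ does not involve the $s$-th and $t$-th entries of $\hat\delta_n$. Hence $\E_nX_n=\E_nX_n'=0$. By \eqref{hat}, $\sum X_n'$ is negligible.

For diagonal $\delta$ with $|\delta|\le C$, we have $|\Phi(\delta)-1|\le C_*|\delta||\Pi\delta|$. The derivative of $\Phi(\delta)$ in the $t$-th diagonal entry is bounded by $C_*|\delta|$, and by $C_*|\Pi\delta|$ if $t=1$. The entries of $\hat\delta_n$ are conditionally independent, so $\E_n\Phi(\hat\delta_n)=\Phi(\E_n\hat\delta_n)$. Together with the Efron--Stein inequality, this gives
\[
|\E_nZ_n|\le C_*|\E_n\hat\delta_n||\Pi\E_n\hat\delta_n|,\qquad \E_n|Z_n|^2\le C_*\E_n|\hat\delta_n|^2\,\E_n|\Pi\hat\delta_n|^2 .
\]
The sums of both right sides are negligible by Proposition \ref{helm}. Lenglart's inequality \cite{Len} gives
\[
\E\Big(\sum|Z_n|^2\Big)^{1/4}+\E\Big|\sum(Z_n-\E_nZ_n)\Big|^{1/2}\le C_0\,\E\Big(\sum\E_n|Z_n|^2\Big)^{1/4}.
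\]
So $\sum Z_n$ and $\sum|Z_n|^2$ are negligible. As $\sum\E|\hat\gamma_n|^2\le C$, the errors in \eqref{logexp} have a negligible sum too. We conclude that
\begin{equation}\label{rep}
u(z)=\Re\sum_{n<n_0}\big(X_n-\tfrac12Q_n\big)+\text{a negligible term}.
\end{equation}
Since $|X_n|^2+|Q_n|\le C|\hat\gamma_n|^2$, this proves Proposition \ref{logdet}(a).

\subsection{The mean and the covariance}
Fix nonreal $z_1,z_2$ and $\varepsilon>0$, and let $n\le(1-\varepsilon)N$. Constants may now depend on these parameters. Write $W=\hat W_n$, $G_i=\hat G_n(z_i)$, $q_i=W'G_iW$ and $\sY_i=\sY(z_i)$. Let $T_i$ be the matrix in \eqref{wood} at $z_i$. Let $\sT$ be the entrywise product of $T_0(z_1)$ and $T_0(z_2)$. Then $\sT=\off(\mathsf w\mathsf w')$ for a vector $\mathsf w$ whose entries are bounded above and below in modulus.

Define symmetric $k\times k$ matrices $\Theta_n$ and $\vartheta_n$ by
\[
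\phi'\Theta_n\psi=\Tr\Sigma_\phi G_1\Sigma_\psi G_2-(\nu-1)\Tr\phi\sY_1\psi\sY_2,\qquad \vartheta_n=\frac{N\Theta_n}{(\nu-1)^2}.
\]
The columns of $W$ are independent and centered, and $T_0$ has zero diagonal. Hence
\begin{equation}\label{cov}
\E_nX_n(z_1)X_n(z_2)=\frac2N\Tr\sT\vartheta_n,\qquad \E_nQ_n(z)=\frac12\E_nX_n(z)^2 .
\end{equation}

We compute the mean increment of $\phi'\Theta_n\psi$ for deterministic $\phi,\psi$ with entries bounded by one. Below, $o(1)$ is in $L^1$, uniformly in $n,\phi,\psi$. By \eqref{hat}, $\hat\epsilon_n=o(1)$.

First replace $\Sigma_\phi$ by its next value $\Sigma_\phi^+=\Sigma_\phi-W\phi W'$, do the same for $\psi$, and replace $\nu$ by $\nu-1$. The mean change is
\[
-\frac2{\nu-1}\Tr\Sigma_\phi G_1\Sigma_\psi G_2+\E_n\Tr\phi q_1\psi q_2+\Tr\phi\sY_1\psi\sY_2=-\frac{2\phi'\Theta_n\psi}{\nu-1}+o(1).
\]
Then update $G_1$ and $G_2$ by \eqref{wood}. The two linear terms have the form $-\Tr T_iR$ with $R$ almost diagonal. They are $o(1)$, because $T_i=T_0(z_i)+O(\hat\epsilon_n)$. The quadratic term is $\Tr T_1R_\psi T_2R_\phi'$, where
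\[
R_\psi=W'G_1\Sigma_\psi^+G_2W=\diag(W'G_1\Sigma_\psi G_2W)-\sY_1\psi\sY_2+o(1)
\]
in the norm $\|\cdot\|_*$. The diagonal entries on the right are conditionally independent, with means $(\Theta_n\psi)_t/(\nu-1)$. So the quadratic term has conditional mean $\phi'\Theta_n\sT\Theta_n\psi/(\nu-1)^2+o(1)$. Altogether,
\begin{equation}\label{ric}
\E_n\phi'(\vartheta_{n+1}-\vartheta_n)\psi=\frac1N\big(\phi'\vartheta_n\sT\vartheta_n\psi+o(1)\big).
\end{equation}
The increments of $\phi'\vartheta_n\psi$ are $O(1/N)$, so their martingale part sums to $O(N^{-1/2})$ in $L^2$.

At time $0$, the terms containing $U_0$ have bounded trace norm. Hence $\phi'\vartheta_0\psi=\phi'\vartheta(0)\psi+O(1/N)$, where
\[
\vartheta(0)=\diag\Big(\frac{y_t(1-y_t)}{(c_t(z_1)-z_1)(c_t(z_2)-z_2)}\Big).
\]
Since $zF/(\omega_t^2(c_t-z))=1/(1-y_t-\omega_t)$, the matrix $\sT\vartheta(0)$ is the conjugate of $\mathsf M$ by $\diag(\mathsf w)$. By \eqref{contr}, $\vartheta(s)=\vartheta(0)(I-s\sT\vartheta(0))^{-1}$ exists for $0\le s\le1$. It solves $\dot\vartheta=\vartheta\sT\vartheta$. Both $\vartheta(s)\psi$ and $\vartheta_n\psi$ have $t$-th entry $O(y_t)$; for the latter, use that block $t$ has dimension $p_t$.

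Let $R_n=\vartheta_n-\vartheta(n/N)$ and $\mathsf e_n=\sup_{\phi,\psi}\E|\phi'R_n\psi|$. The difference of the two quadratic terms is $\phi'\vartheta(n/N)\sT R_n\psi+\phi'R_n\sT\vartheta_n\psi$. The first summand has mean modulus at most $C\mathsf e_n$. So has the second, because
\[
|\phi'R_n\sT\vartheta_n\psi|\le C|\phi'R_n\mathsf w|+C\sum_ty_t|\phi'R_ne_t| .
\]
Thus \eqref{ric} gives $\mathsf e_n\le o(1)+CN^{-1}\sum_{i<n}\mathsf e_i$, and so $\max_n\mathsf e_n\to0$. Averaging over sign changes of the entries of $\mathsf w$ shows that $\E|\Tr\sT R_n|\le C\mathsf e_n$.

Now $\int_0^1\Tr\sT\vartheta(s)\dd s=\cH(z_1,z_2)$. By \eqref{hat}, the times $(1-\varepsilon)N<n<n_0$ contribute $O(\varepsilon)+o(1)$ to the sums below, with a constant independent of $\varepsilon$. Letting $\varepsilon\to0$, we obtain from \eqref{cov} that, in probability,
\[
\sum_{n<n_0}\E_nX_n(z_1)X_n(z_2)\to2\cH_\infty(z_1,z_2),\qquad \sum_{n<n_0}\E_nQ_n(z)\to\cH_\infty(z,z).
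\]
Moreover, $\sum\E|\hat\gamma_n|^4\le C\sum\E|\hat\gamma_n|^2\hat\epsilon_n\to0$. This gives $\sum(Q_n-\E_nQ_n)\to0$ and the Lyapunov condition for $X_n$. Since $X_n(\bar z)=\overline{X_n(z)}$, the martingale CLT \cite{HH} and \eqref{rep} prove Proposition \ref{logdet}(b).

\subsection{General test functions}\label{s.final}
The function $u$ is harmonic, and $s_N(z)=\mathcal L_N((\cdot-z)^{-1})=-2\partial_zu$. For a harmonic function, $|u|^{1/4}$ at the center of a disc is at most an absolute constant times its average over the disc \cite[Section 9, Lemma 2]{FS}. So Proposition \ref{logdet}(a) gives
\begin{equation}\label{sup}
\E\sup_{|w-z|\le|\Im z|/4}|s_N(w)|^{1/4}\le\exp(C_0\theta^{\mathfrak a})
\end{equation}
for an absolute constant $\mathfrak a$, and the same bound holds for $u$. With part (b) and \eqref{kern}, we see that $s_N$ converges in law, locally uniformly off the real axis, to a Gaussian analytic function. Its mean is $\lim E$ and its covariance kernel is $\lim2\mathcal K$.

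Fix $\rho=1+1/(2\mathfrak a)$. For compactly supported Gevrey $f$, the Cauchy--Pompeiu formula gives $\mathcal L_N(f)=\pi^{-1}\int\bar\partial\tilde f\,s_N\dd^2z$. Cover the support of $\tilde f$ by squares of side comparable to their distance from $\mathbb R$. By \eqref{dyn}, \eqref{sup} and the subadditivity of $x^{1/4}$, the part of the integral over $|\Im z|<\eta$ tends to zero in probability as $\eta\to0$, uniformly in $N$. The corresponding parts of \eqref{af} also tend to zero uniformly. Hence the CLT holds for such $f$, with \eqref{af} computed without a cutoff.

To remove the cutoff, we compare with Gaussian data having the same $M$ and $p_t$. Take $M+1$ samples in case (U). Then $d=O(1)$ by \eqref{dl} below, so what we have just proved applies to them. Their matrix $\cB$ is built from a standard Gaussian $p\times M$ matrix. The extreme singular values of a standard Gaussian $q\times M$ matrix lie in $[\sqrt M-\sqrt q-x,\sqrt M+\sqrt q+x]$ with probability at least $1-2e^{-x^2/2}$ \cite{DS}. Apply this to the whole matrix and to each block. It follows that, for Gaussian data, the spectrum of $\cB$ lies in any fixed neighborhood of $\cI$ with probability tending to one.

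As in \cite{BHXZ}, now fix $M$ and the $p_t$, and take Gaussian data of dimensions $lM,lp_t$ with $l\to\infty$. This leaves $\mu_\boxplus$, $E$ and $\mathcal K$ unchanged. By asymptotic freeness \cite{Voi}, $\mu^\cB$ is a positive measure of mass $p$ supported in $\cI$. By the CLT along this sequence, the numbers \eqref{af} depend only on $f$ near $\cI$. For the same reason, $E(z)$ and $2\mathcal K(z_1,z_2)$ are the mean and the covariance that \eqref{af} assigns to the functions $(\cdot-z)^{-1}$. So they extend analytically off $\cI$. Cauchy's formula and Fubini's theorem then give \eqref{contour}.

Return to the original sequence. Let $0\le\chi\le1$ be a Gevrey cutoff, equal to one near $\cI$ and supported in a given neighborhood of $\cI$. For Gaussian data, $\mathcal L_N(\chi)=0$ with probability tending to one. Hence $a_\chi\to0$ and $\sigma_\chi\to0$. Therefore $p-\Tr\chi(\cB)\to0$ in probability for our matrix as well. This quantity bounds the number of eigenvalues outside the neighborhood. The claim on the spectrum follows, and with it the CLT for every $f\in\mathcal A_\rho$. \qed

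\appendix
\section{Proofs of Lemmas in Section \ref{s.pre}}\label{a.lem}

\subsection{Proof of Lemma \ref{lev}}
In case (U), $P_t+\mathbf{ee}'$ is the projection built from the uncentered vectors $(1,\mathbf y_t')'$. So it suffices to treat i.i.d.\ vectors in $\mathbb R^q$ with $q\le(1-c)N$. We let the sample size vary.

For $N\le n\le2N$, let $P$ be the projection built from the first $n$ vectors. Put $y=q/n$ and $g_i=P_{ii}-y$. For $i\ne l$ put $u_{il}=P_{il}/\sqrt{1-P_{ll}}$, with $u_{il}=0$ if $P_{ll}=1$, and $b_{il}=u_{il}^2$. Deleting sample $l$ changes $P_{ij}$ into $P_{ij}+u_{il}u_{jl}$. No assumption on the rank is needed for this. We have
\begin{equation}\label{b}
\sum_{i\ne l}b_{il}\le1,\qquad (1-y)u_{il}u_{jl}=P_{il}P_{jl}+g_lu_{il}u_{jl},\qquad P_{il}^2\le b_{il}\le C_0(P_{il}^2+g_l^2b_{il}).
\end{equation}
For the last bound, distinguish whether $g_l\le(1-y)/2$. Let
\[
\mathsf f_n=\E g_1^2,\qquad \mathsf g_n=\E b_{12}^2,\qquad \mathsf h_n=\E P_{12}^4\le\mathsf g_n .
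\]

Deleting sample $2$ gives $\mathsf f_{n-1}=\E(g_1+b_{12}-y/(n-1))^2$. For the cross term, \eqref{b} gives
\[
(1-y)\sum_ig_i\Big(\sum_{l\ne i}b_{il}-y\Big)=\sum_ig_i\big(P_{ii}(1-P_{ii})-y(1-y)\big)+\sum_{i\ne l}g_ib_{il}g_l=O\Big(\sum_ig_i^2\Big).
\]
Hence $\mathsf f_n+\mathsf g_n/2\le\mathsf f_{n-1}+C_0\mathsf f_n/n+C_0y^2/n^2$. Iterating, we find
\begin{equation}\label{fg}
\max_{N\le n\le2N}\mathsf f_n+\sum_{n=N+1}^{2N}\mathsf g_n\le C_0\big(\mathsf f_N+q^2/N^3\big).
\end{equation}
This bounds $\mathsf h_n$ on average over $n$.

To reach $n=N$, delete sample $3$. Then
\[
\mathsf h_{n-1}=\E(P_{12}+u_{13}u_{23})^4\le\mathsf h_n+4\E P_{12}^3u_{13}u_{23}+C_0\E(P_{12}^4b_{13}+b_{13}b_{23}^2).
\]
Since $P^2=P$, we have $(n-2)\E P_{12}^3P_{13}P_{23}=\E P_{12}^4(1-P_{11}-P_{22})$. So by \eqref{b},
\[
|\E P_{12}^3u_{13}u_{23}|\le C_0\mathsf h_n/n+C_0\E(P_{12}^4b_{13}+P_{12}^2b_{23}g_3^2).
\]
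Summing over one index at a time gives
\[
\E P_{12}^2b_{23}g_3^2\le C_0\frac{\mathsf f_n}{n^2},\qquad \E P_{12}^4b_{13}\le C_0\Big(\frac{\mathsf h_n}n+\frac{\mathsf f_n}{n^2}\Big),\qquad \E b_{13}b_{23}^2\le C_0\frac{\mathsf g_n}n .
\]
Thus $\mathsf h_{n-1}\le\mathsf h_n+C_0(\mathsf g_n/n+\mathsf f_n/n^2)$. Start from the $n\in(N,2N]$ that minimizes $\mathsf h_n$, and use \eqref{fg}. We get $N^2\mathsf h_N\le C_0(N\mathsf f_N+q^2/N^2)$, which is the bound on $\E O_t$.

Finally let $n=N$ and $D=\sum_ig_i^2$. The variable $\sum_{i\ne l}(g_i+b_{il})^2$ does not depend on sample $l$. By the Efron--Stein inequality and \eqref{b},
\[
\Var D\le C_0\sum_l\E\Big(g_l^2+\sum_{i\ne l}(g_i^2b_{il}+b_{il}^2)\Big)\le C_0\E\Big(D+\sum_{i\ne l}P_{il}^4\Big).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{good}}
Consider symmetric $N\times N$ matrices $A$ with $A\mathbf e=0$ and $\Tr A=0$. Write $A^\pi$ for the conjugate by a permutation, and put $I_0=I-\mathbf{ee}'$. This space is the sum of the two irreducible representations of the symmetric group with shapes $(N-1,1)$ and $(N-2,2)$. Their dimensions are $N-1$ and $N(N-3)/2$. The first consists of the matrices $I_0\diag(a)I_0$ with $a\perp\mathbf e$. The component of $A$ in it has squared norm $\mathsf d(A)=\frac N{N-2}\sum_iA_{ii}^2$. For uniform $\pi$, Schur orthogonality shows that $\Tr AB^\pi$ has mean zero, and gives the classical formula (cf.\ \cite{Man})
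\begin{equation}\label{schur}
\Var\Tr AB^\pi=\frac{\mathsf d(A)\mathsf d(B)}{N-1}+\frac{2(\|A\|_F^2-\mathsf d(A))(\|B\|_F^2-\mathsf d(B))}{N(N-3)} .
\end{equation}
We apply it to
\begin{equation}\label{At}
A_t=I_0P_tI_0-\frac{p_t-\kappa_t}{N-1}I_0,\qquad\text{for which}\qquad \big|\,\|\diag A_t\|_F-D_t^{1/2}\big|\le2(\kappa_t/N)^{1/2}.
\end{equation}

Each of $\|W_j\|_F^2$ and $\|U_n\|_F^2$ equals $\sum_ta'P_t^{\pi_t}a$ for a deterministic unit vector $a$. The summands are independent and lie in $[0,1]$. Split $a$ along $\mathbf e$ and $\mathbf e^\perp$. The $t$-th mean is at most $\kappa_t+p_t/(N-1)$. The mixed term has variance at most $4\kappa_t/(N-1)$. By \eqref{schur}, the $t$-th variance is therefore at most $C_0(D_t+y_t+\kappa_t)/N$. The terms with $t\ge2$ have total variance at most $C_0\Delta^\circ/N\le C_0N^{-1/2}$. Bennett's inequality \cite{BLM} and a union bound finish the proof. \qed

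\subsection{Proof of Lemma \ref{tree}}
Let $A$ be a set of at most three indices larger than $n$. Add a \emph{root}, which is either a further index larger than $n$ or the matrix $\sqrt\nu\,\bar W^A$. For the latter, $r$ is defined by the same formula. Let $\mathcal T$ be the sum, over spanning trees on $A$ and the root, of the product of the $r$'s along the edges. We first show
\begin{equation}\label{T}
\E\mathcal T\le CN^{-|A|},
\end{equation}
which contains \eqref{t1}. At the same time we prove \eqref{t3}, and \eqref{t2} with $\|\Pi\cE_j\Pi\|_*$ in place of $\epsilon_j^\circ$.

\emph{The case $n\le N/2$.} Integrate out the leaves of a tree one at a time. After relabeling, the leaf is the last index revealed, so \eqref{c1} gives a factor $C/N$. Weights that do not depend on the leaf are unaffected. The root $\sqrt\nu\,\bar W^A$ may be replaced by $U_n$, since they differ by $O(N^{-1/2})$ in Frobenius norm. This proves all the claims.

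\emph{The case $n>N/2$.} Let $S=\{1,\dots,n\}\cup A$, and mark by $+$ the quantities built from $G_S$. By \eqref{wood}, adding or removing an index $l$ changes $q_{ii'}$ by $\pm q_{il}Tq_{li'}$ with $T$ admissible. So the new values of $r_{ii'}$ and $r^\circ_{ii'}$ are at most
\[
C(r_{ii'}+r_{il}r_{li'})\qquad\text{and}\qquad C(r^\circ_{ii'}+r^\circ_{il}r_{li'}).
\]
All $r$'s are at most $C$, and a connected graph contains a spanning tree. Hence $\mathcal T\le C\mathcal T^+$. In the same way, for a root $i$, the quantities
\[
\sum_{l\in A}r^\circ_{il}\qquad\text{and, if $A=\{l,l'\}$,}\qquad \mathcal R=(r^\circ_{il})^2(r_{il'}+r_{ll'})+(r^\circ_{il'})^2(r_{il}+r_{ll'})
\]
are within a factor $C$ of their $+$ versions. Also $\|\Pi(\cE_i-\cE_i^+)\Pi\|_*\le C\sum_{l\in A}r^\circ_{il}$.

Let $\cB_S=\sum_{l\in S}W_l\one\one'W_l'$. The definition of $G_S$ gives $\|G_S\cB_S\|\le C$. Also $\sum_{l\in S}W_l\sJ\sJ'W_l'\le3I+2\cB_S$. Therefore
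\begin{equation}\label{ward}
\sum_{l\in S}r^+_{il}\le C\qquad\text{for every index or root } i .
\end{equation}
Permuting the labels in $S$ preserves the joint law, $G_S$ and the root. Let $\varphi\ge0$ be invariant under these permutations. Average over them, and sum out the leaves by \eqref{ward}. This gives
\[
\E\varphi\mathcal T^+\le CN^{-|A|}\E\varphi,\qquad \E\mathcal R^+\le CN^{-1}\E(r^{\circ+}_{il})^2\le CN^{-2}\cV_n^\circ .
\]
The choice $\varphi=1$ gives \eqref{T}, and the bound on $\mathcal R^+$ gives the second half of \eqref{t2}. The choices $\varphi=|\bar\delta^+|$ and $\varphi=|b^+|^2$, with \eqref{lip}, give \eqref{t3}. For the first half of \eqref{t2}, take root $j$ and $\varphi=\|\Pi\cE_j^+\Pi\|_*^2$, whose mean is at most $C\cV_n^\circ$. What remains is $\E\mathcal T\sum_{l\in A}(r^\circ_{jl})^2$. This is at most $C\cV_n^\circ/N$ if $|A|=1$, and at most $C\E\mathcal R$ if $|A|=2$.

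\emph{Conclusion in both cases.} We have $(\epsilon_j^\circ)^2\le C_0(\|\Pi\cE_j\Pi\|_*^2+|\Pi q_{jj}e_1e_1'|^2)$. Take a new index $l>n$ and exchange $\pi_1(j)$ with $\pi_1(l)$. This preserves the joint law and $G_n$. It turns the last term into at most $r_{jl}$, and $r_{xj}$ into at most $r_{xj}+r_{xl}$. By \eqref{T}, the last term contributes at most $CN^{-a-1}\le CN^{-a}\cV_n^\circ$ to \eqref{t2}. For the bounds without $\circ$, replace $\Pi$ by $I$ and omit this step. \qed

\section{Proof of Theorem \ref{main}: necessity}\label{a.nec}
Only (iii)$\Rightarrow$(i) remains. The variance of $\Tr\cB^2$ is explicit. To draw a conclusion from convergence in law, we also need a fourth moment bound.

\begin{lemma}\label{fourth}
Let $A,B$ be as in \eqref{schur}, with norms at most one. Then $X=\Tr AB^\pi$ satisfies $\E X^4\le C_0(\sigma^4+\sigma^2)$, where $\sigma^2=\E X^2$.
\end{lemma}

\begin{proof}
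Let $\tau$ range over the transpositions. The operator $\sum_\tau(1-\tau)$ has spectral gap $N$. It acts as $N$ and as $2N-2$ on the two representations above \cite{DSh}. In particular, for any function $h$ of $B^\pi$,
\begin{equation}\label{poin}
\Var h\le\frac1N\sum_\tau\E\big(h(B^\pi)-h(\tau B^\pi\tau)\big)_+^2 .
\end{equation}
Moreover, $\Upsilon=N^{-1}\sum_\tau(\Tr(\tau A\tau-A)B^\pi)^2$ has mean at most $4\sigma^2$. Applying \eqref{poin} to $X^2$ gives $\E X^4\le\sigma^4+4\E X^2\Upsilon$. So it suffices to show that $\Var\Upsilon\le C_0\E\Upsilon$.

Write $\tau=I-rr'$ with $r=e_i-e_j$. For symmetric $H$, we have $\Tr(\tau A\tau-A)H=-2r'AHr+(r'Ar)(r'Hr)$. Hence
\begin{equation}\label{grad}
\frac1N\sum_\tau\big(\Tr(\tau A\tau-A)H\big)^2\le C_0\|H\|_F^2 ,
\end{equation}
and the same holds with $B^\pi$ in place of $A$. By duality, $\sqrt\Upsilon$ is the maximum of $\Tr HB^\pi$ over a fixed set of symmetric matrices with $\|H\|_F\le C_0$. Apply \eqref{grad} to $B^\pi$ and the maximizer. This shows that $N^{-1}\sum_\tau(\Upsilon(B^\pi)-\Upsilon(\tau B^\pi\tau))_+^2\le C_0\Upsilon$. Now \eqref{poin} finishes the proof.
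\end{proof}

For $f(x)=x^2$, the computation in \cite[Corollary 1.14]{BHXZ} gives
\[
\int f\dd\mu^\cB=p+M\sum_{s\ne t}y_sy_t,\qquad a_f=0,\qquad \sigma_f^2=4\sum_{s\ne t}y_sy_t(1-y_s)(1-y_t).
\]
The last two also follow by expanding $\cH$ at infinity. Condition on the data and apply independent uniform permutations. With $A_t$ as in \eqref{At}, put
\[
X_{st}=\Tr A_s^{\pi_s}A_t^{\pi_t},\qquad \mathcal S=\sum_{s\ne t}X_{st}.
\]
In case (U), $\mathcal L_N(f)=\mathcal S$. In case (K),
\[
\mathcal L_N(f)-\mathcal S=\frac N{N-1}\sum_{s\ne t}(\kappa_s-y_s)(\kappa_t-y_t)+2\sum_{s\ne t}\langle I_0P_s^{\pi_s}\mathbf e,I_0P_t^{\pi_t}\mathbf e\rangle .
\]
The last sum is centered, with conditional variance at most $C_0(\sum_t\kappa_t)^2/N$. By \eqref{kappa}, the difference tends to zero in probability.

Given the data, variables $X_{st}$ whose edges $\{s,t\}$ form a forest are independent. We have $\|A_t\|_F^2=My_t(1-y_t)+O(y_t+\kappa_t)$, and $\sum_t\mathsf d(A_t)=o_\PP(N)$ because $d=o(N)$. By \eqref{schur}, the conditional variance of $\mathcal S$ is
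\[
\hat\sigma^2=\sigma_f^2+\frac2{N-1}\sum_{s\ne t}\mathsf d(A_s)\mathsf d(A_t)+o_\PP(1).
\]

In the conditional fourth moment, only multigraphs without a vertex of degree one contribute. These are a quadruple edge, two double edges, a triangle with one edge doubled, and a four-cycle. Let $\sigma_{st}^2$ be the conditional variance of $X_{st}$. For the last three types, Cauchy--Schwarz bounds each term by the product of the four $\sigma_{st}$. These products sum to at most $C_0(\sum\sigma_{st}^2)^2$. With Lemma \ref{fourth}, the conditional fourth moment of $\mathcal S$ is at most $C_0(1+\hat\sigma^4)$.

Suppose that (iii) holds and that $\Lambda\ge\lambda>0$ along a subsequence. A random partition shows that the blocks can be split into two groups whose sums $d',d''$ of the $d_t$ satisfy $d'd''\ge\lambda N/4$. Since $d=o(N)$, both tend to infinity. By Lemma \ref{lev}, the corresponding sums of the $D_t$ are $d'(1+o_\PP(1))$ and $d''(1+o_\PP(1))$. Hence $\hat\sigma^2\ge\sigma_f^2+\lambda/2$ with probability tending to one.

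By (iii), $\mathcal S$ is tight. The Paley--Zygmund inequality then shows that $\hat\sigma$ is tight. The conditional mean of $\min(\mathcal S^2,R)$ is at least $\hat\sigma^2-C_0(1+\hat\sigma^4)/R$. So for a large fixed $R$ and all large $N$,
\[
\E\min(\mathcal S^2,R)\ge\sigma_f^2+\lambda/4 .
\]
But (iii) gives $\E\min(\mathcal S^2,R)\le\sigma_f^2+o(1)$. This contradiction proves (i). \qed

\section{Proof of Corollary \ref{ic}}\label{a.ic}
The projections do not depend on the affine maps, so we take them to be the identity. Let $\boldsymbol\xi\in\mathbb R^N$ be the row of samples of one component $\xi$. For a deterministic projection $Q$ of rank at least $(1-y_*)M$, we claim that
\begin{equation}\label{dist}
\PP(\|Q\boldsymbol\xi\|^2\le cN)\le C_0e^{-cN}.
\end{equation}
By symmetrization it suffices to prove this for the difference $\boldsymbol\eta$ of two independent copies. By uniform integrability, $\E\eta_i^21_{|\eta_i|\le R}\ge1$ for some constant $R$. Condition on all $|\eta_i|$ and on the signs of those exceeding $R$. Then $\|Q\boldsymbol\eta\|$ is a convex $R$-Lipschitz function of the other signs. Its second moment is at least $\sum_iQ_{ii}\eta_i^21_{|\eta_i|\le R}$. By Hoeffding's inequality, this exceeds $cN$ outside an event of exponentially small probability. Talagrand's convex concentration inequality \cite{BLM} gives \eqref{dist}. In particular, every $Y_t$ has full rank outside such an event.

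We next show that
\begin{equation}\label{dl}
c\,\ell_t-C_0y_t\le d_t\le C_0\ell_t .
\end{equation}
Fix a row $\boldsymbol\xi$ of block $t$. Let $Q$ project onto the orthogonal complement of the other rows of the block, and of $\mathbf e$ in case (U). Then $P_t=\tilde P+\mathbf u\mathbf u'$, where $\mathbf u=Q\boldsymbol\xi/\|Q\boldsymbol\xi\|$ (zero if $Q\boldsymbol\xi=0$), and $\tilde P$ is independent of $\boldsymbol\xi$. Also $d_t=N\Var(P_t)_{11}+O(e^{-cN})$.

By the Efron--Stein inequality, $N\Var(P_t)_{11}$ is at most the sum of $\E\sum_iu_i^4$ over the rows. Let $\tilde{\boldsymbol\xi}$ be $\boldsymbol\xi$ with the entries exceeding $\sqrt N$ in modulus set to zero. Its mean has norm at most one. By \eqref{dist} and a direct fourth moment computation,
\[
\E\sum_iu_i^4\le N\PP(|\xi|>\sqrt N)+C_0e^{-cN}+\frac{C_0}{N^2}\sum_i\E(Q\tilde{\boldsymbol\xi})_i^4\le\frac{C_0}N\E\min(\xi^4,N^2).
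\]
This is the upper bound in \eqref{dl}.

For the lower bound let $\varphi(x)=\E[u_1^2\mid\boldsymbol\xi_1=x]$. By Hoeffding's decomposition, $\Var(P_t)_{11}$ is at least the sum of $\Var\varphi(\xi)$ over the rows. By exchangeability, $\E\varphi(\xi)\le1/N$, and $Q_{11}\ge c$ with probability at least $c$. Given $Q$ and $\boldsymbol\xi_1=x$, with probability at least $1/2$ we have both $|(Q\boldsymbol\xi)_1-Q_{11}x|\le2$ and $\|\boldsymbol\xi\|^2\le x^2+4N$. So $\varphi(x)\ge c\min(x^2/N,1)$ for $|x|\ge C_0$. It follows that $N^2\Var\varphi(\xi)\ge c\,\E\min(\xi^4,N^2)-C_0$, which proves \eqref{dl}.

Uniform integrability gives $\sum_t\ell_t=o(N)$. By \eqref{dl}, $d=o(N)$, and $\Lambda\to0$ is equivalent to $\sum_{s\ne t}\ell_s\ell_t=o(N)$.

It remains to check \eqref{kappa} in case (K). Add the rows of block $t$ one at a time. Let $Q_a$ project onto the orthogonal complement of the first $a-1$ rows, and let $\mathbf v_a$ be a unit vector in its range parallel to $Q_a\mathbf e$. Then
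\[
1-\kappa_t=\prod_{a=1}^{p_t}(1-\beta_a),\qquad \beta_a=\frac{\langle\boldsymbol\xi^{(a)},\mathbf v_a\rangle^2}{\|Q_a\boldsymbol\xi^{(a)}\|^2}\in[0,1],
\]
where $\boldsymbol\xi^{(a)}$ is the $a$-th row. Condition on the earlier rows, and split each entry into a bounded part and a part of small variance. This shows that the numerators, which have mean one, are uniformly integrable. It also shows that $\|Q_a\boldsymbol\xi^{(a)}\|^2/\Tr Q_a\to1$ in probability, uniformly. With \eqref{dist}, the conditional moments satisfy $\E\beta_a=(1+o(1))/(N-a+1)$ and $\E\beta_a^2=o(1/N)$ whenever the earlier rows have full rank. Hence, uniformly in $t$,
\[
\E(1-\kappa_t)^l=(1-y_t)^l+o(y_t),\qquad l=1,2 .
\]
So $\sum_t|\E\kappa_t-y_t|\to0$ and $\sum_t\E(\kappa_t-y_t)^2\to0$. As the blocks are independent, \eqref{kappa} follows. Theorem \ref{main} now gives the corollary. \qed

\end{document}
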